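\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm2}{Theorem}
\newtheorem*{conj2}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\Qp}{\mathbb{Q}_{p}}
\newcommand{\Ep}{E[p^{\infty}]}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\s}{\vec{s}}
\newcommand{\wE}{\widehat{E}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\str}{\mathrm{str}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\Ex}{\mathbb{E}}
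\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On the torsion conjecture for mixed signed Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
\noindent An elliptic curve over a number field $K$ with $g$ supersingular primes above $p$ has $2^g$ signed Selmer groups over the cyclotomic $\Zp$-extension, and all of them are conjectured to be cotorsion. For mixed signs, the known general result requires the Selmer group over $K$ to be finite. We treat curves of arbitrary rank, with supersingular primes of degree one. For a curve over $\Q$ and an abelian field $K$, we prove that the conjecture fails for at most a proportion $O(z^2g^{-1/5})$ of the signs, where $z$ is the number of vanishing twisted $L$-values. We prove a similar bound over every Galois extension, assuming only a necessary condition of weak Leopoldt type. If the Selmer corank does not grow from $\Q$ to $K$, we prove the conjecture for every choice of signs, except possibly when the density of minus signs takes one particular value. The proofs rest on a Littlewood--Offord estimate for symmetric determinants which is polynomial in the size of the matrix.
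\end{abstract}

\section{Introduction}

Fix an odd prime $p$, and let $E$ be an elliptic curve over a number field $K$. Every pair $(E,K)$ in this paper is assumed to satisfy the following.
\begin{itemize}
\item[(S1)] The reduction of $E$ is good at each prime of $K$ above $p$.
\item[(S2)] The set $S$ of primes of $K$ above $p$ with supersingular reduction is nonempty.
\item[(S3)] For each $w\in S$, we have $K_w=\Qp$ and $a_w=1+p-|\tilde E_w(\mathbb{F}_p)|=0$.
\end{itemize}
Put $g=|S|$. Let $K_\infty$ be the cyclotomic $\Zp$-extension of $K$, with Galois group $\Ga$ and Iwasawa algebra $\La=\Zp[[T]]$. At each $w\in S$, Kobayashi's plus and minus norm groups \cite{Kob} provide two local conditions. A vector $\s\in\{\pm\}^S$ thus determines a signed Selmer group over $K_\infty$, whose Pontryagin dual we denote by $X^{\s}(E/K_\infty)$. The analogue of Mazur's conjecture is the following (see \cite[Subsection 4.1]{Lim}).

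\begin{conj2}
The $\La$-module $X^{\s}(E/K_\infty)$ is torsion for every $\s$.
\end{conj2}

This is the standing hypothesis behind the projectivity theorems, the Kida formula and the integrality results of Lim \cite{Lim}. We know of two general cases of it. First, it holds if the usual $p$-primary Selmer group $\Sel(E/K)$ is finite, by a control theorem (see \cite{AL,IP,KimPM}, and \cite[Appendix A]{GHKL} for $\Zp^2$-extensions). Second, it holds for the two constant vectors if $E$ is defined over $\Q$ and $K/\Q$ is abelian, by the work of Kato, Rohrlich and Kobayashi \cite{K,Kob,Ro}. The second argument breaks down for mixed signs. Among the nontrivial characters of $\Ga$, the plus condition is the classical one in the even layers and the minus condition in the odd layers. No twisted $L$-value in the tower therefore controls a mixed Selmer group.

In this paper we allow
\[ r(E/K):=\corank_{\Zp}\Sel(E/K) \]
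to be positive. Let $X^{\str}(E/K_\infty)$ be the dual of the Selmer group with the zero local condition at the primes of $S$. It is a quotient of every $X^{\s}(E/K_\infty)$, so it must be torsion if the conjecture is to hold for even one $\s$. When all primes above $p$ are supersingular, it is the dual fine Selmer group, and it is torsion exactly when the weak Leopoldt conjecture holds \cite[Lemma 3.1]{CS}. We call $\s$ \emph{exceptional} if
\[ \rank_\La X^{\s}(E/K_\infty)>\rank_\La X^{\str}(E/K_\infty). \]
Our main result says that exceptional vectors are rare.

\begin{thm2}[Theorem \ref{main}]
Put $r=r(E/K)$.
\begin{itemize}
\item[(a)] At least $2^{g-r}$ of the $2^g$ sign vectors are not exceptional.
\item[(b)] Suppose that $K/F$ is Galois, that $E$ is defined over $F$, and that $(E,F)$ satisfies (S1)--(S3). Then the proportion of exceptional vectors is at most
\[ c\,|F:\Q|^{2/5}\,\frac{r^2}{|K:F|^{1/5}}, \]
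where $c$ is an absolute constant.
\end{itemize}
\end{thm2}

Thus, over a Galois extension of a fixed field with $r=o(|K:F|^{1/10})$, the conjecture for one choice of signs implies it for almost all choices. If $E(K)$ has rank one and the $p$-primary Tate--Shafarevich group is finite, we need neither the Galois hypothesis nor any hypothesis on $X^{\str}$ (Theorem \ref{strict finite}). For abelian fields our result is unconditional.

\begin{thm2}[Theorem \ref{abelian}]
Let $E/\Q$ have good reduction at $p$ with $a_p=0$, and let $K$ be an abelian field of degree $g$ in which $p$ splits completely. Let $z$ be the number of characters $\chi$ of $\Gal(K/\Q)$ with $L(E,\chi,1)=0$. Then the conjecture fails for at most a proportion $cz^2g^{-1/5}$ of the sign vectors, and it holds for at least $\max(2^{g-z},2^{g/2})$ of them.
\end{thm2}

A conjecture of Mazur and Rubin \cite{MR23} predicts that $z$ is bounded, for fixed $E$, over all abelian fields of degree prime to $30$. When the Selmer corank does not grow, we can also say where the exceptions must lie.

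\begin{thm2}[Theorem \ref{stable Q}]
Let $E/\Q$ have good reduction at $p$ with $a_p=0$. There is a set $\mathcal{R}\subset\Q\cap(0,1)$ with at most one element, depending only on $E$ and $p$, with the following property. Let $K$ be any number field in which $p$ splits completely and for which $r(E/K)=r(E/\Q)$. Then $X^{\s}(E/K_\infty)$ is torsion whenever the proportion of minus signs in $\s$ does not lie in $\mathcal{R}$.
\end{thm2}

Here the rank of $E$ is arbitrary, $K/\Q$ need not be Galois, and nothing is assumed about Tate--Shafarevich groups or $p$-adic heights. In particular, for all primes $\ell$ with at most one exception, the full conjecture holds over every such $K$ of degree $\ell$.

We do not prove the conjecture in general. We expect that there are no exceptional vectors, but our method only confines them to a hypersurface. It also does not treat supersingular primes of degree greater than one.

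Let us describe the method. The plus and minus conditions agree at $T=0$ and separate to first order. On the lattice that they span, the local duality pairing divided by $T$ reduces to a symplectic form. Global duality then yields a family of symmetric forms in at most $r$ variables, which is degenerate at every exceptional vector, and in which a change of one sign is a perturbation of rank at most one. These forms play the role of signed $p$-adic heights. That two supersingular heights differ by the square of a logarithm is an idea due to Perrin-Riou \cite{PR} (see also \cite{Kob13}), and skew-Hermitian descriptions of Selmer modules go back to Mazur and Rubin \cite{MR05}. It remains to show that a random member of the family is nondegenerate. The general Littlewood--Offord estimates for polynomials \cite{CTV,MNV} would require $g$ to be at least exponential in $r$. We obtain a polynomial dependence by using the symmetry of the matrix.

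The paper is arranged as follows. Section \ref{determinants} contains the estimates for determinants. Section \ref{local} describes the two local conditions near $T=0$. In Section \ref{Selmer} we construct the symmetric forms and prove the main theorem. Section \ref{applications} gives the applications to curves over $\Q$.

\section{Nonvanishing of determinants} \label{determinants}

This section involves no arithmetic. Fix a subspace $U\subseteq\Qp^g$ of dimension $d$, a symmetric bilinear form $B$ on $U$, and elements $\beta_1,\dots,\beta_g\in\Qp^\times$. For $x\in\Qp^g$, define a symmetric form on $U$ by
\begin{equation} \label{pencil}
 B_x(u,u')=\sum_{w=1}^g\beta_wx_wu_wu'_w-B(u,u').
\end{equation}
Let $Z$ be the set of $x\in\{0,1\}^g$ for which $B_x$ is degenerate. If $d=0$, then $Z$ is empty.

\subsection{Elementary counts}

\begin{lemma} \label{count}
(a) The polynomial $\det B_x$ has degree at most one in each variable and total degree exactly $d$. At least $2^{g-d}$ points of $\{0,1\}^g$ lie outside $Z$.

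(b) If $U$ is spanned by one vector with no zero coordinate, then $|Z|\le 2^g/\sqrt g$.
\end{lemma}

\begin{proof}
(a) Each variable multiplies a form of rank at most one, so it occurs to degree at most one. Let the rows of the $d\times g$ matrix $V$ be a basis of $U$. By the Cauchy--Binet formula, the homogeneous part of degree $d$ is
\[ \sum_{|I|=d}(\det V_I)^2\prod_{w\in I}\beta_wx_w, \]
where $V_I$ consists of the columns indexed by $I$. Choose $I$ with $\det V_I\ne0$. For each of the $2^{g-d}$ assignments of values in $\{0,1\}$ to the variables outside $I$, we get a nonzero polynomial of degree at most one in each remaining variable. Such a polynomial cannot vanish on all of $\{0,1\}^I$.

(b) Here $Z$ is given by an equation $\sum_w\alpha_wx_w=b$ with all $\alpha_w\neq0$. Apply a $\Q$-linear map $\Qp\to\R$ which kills no $\alpha_w$. A theorem of Erd\H{o}s \cite{Er} then bounds the number of solutions by $\binom{g}{\lfloor g/2\rfloor}\le2^g/\sqrt g$.
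\end{proof}

\begin{lemma} \label{minors}
Let $A$ be a skew-Hermitian matrix of rank $k$ over a field with involution. Then at least $2^{k/2}$ principal minors of $A$, including the empty one, are nonzero.
\end{lemma}

\begin{proof}
We use induction on the size of $A$, and may assume that $k>0$. After reordering the indices, either $A_{11}\ne0$, or the diagonal vanishes and $A_{12}\ne0$. Put $J=\{1\}$ or $J=\{1,2\}$ accordingly, so that the block indexed by $J$ is invertible. Its Schur complement is skew-Hermitian of rank $k-|J|\geq k-2$. This gives at least $2^{(k-2)/2}$ nonzero principal minors whose index set contains $J$. Deleting the first row and column leaves a matrix of rank at least $k-2$, which gives at least $2^{(k-2)/2}$ more.
\end{proof}

\subsection{A Littlewood--Offord estimate}

The aim of this subsection is the following result.

\begin{proposition} \label{LO}
Suppose that a group $G$ of order $n$ acts freely on $\{1,\dots,g\}$, that $U$ is stable under the induced permutations of the coordinates, and that $w\mapsto\beta_w$ is constant on orbits. Then, for an absolute constant $c$,
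\[ 2^{-g}|Z|\le c\,(g/n)^{2/5}d^2n^{-1/5}. \]
\end{proposition}

Throughout the subsection, implied constants are absolute, $d\geq1$, and $\|\cdot\|$ is the Hilbert--Schmidt norm. We first consider Gaussian variables, using a rotation argument of Kane \cite{Kane}.

\begin{lemma} \label{trig}
Let $f\neq0$ be a complex trigonometric polynomial of degree at most $d$. For $\la>0$, the set of $\theta\in\R/2\pi\mathbb{Z}$ with $|(f'/f)'(\theta)|>\la$ has measure $\ll d\la^{-1/2}$.
\end{lemma}

\begin{proof}
Write $f(\theta)=ae^{ik\theta}\prod_j(e^{i\theta}-z_j)$, with at most $2d$ nonzero numbers $z_j=t_je^{i\theta_j}$. Then
\[ (f'/f)'(\theta)=\sum_j\frac{z_je^{i\theta}}{(e^{i\theta}-z_j)^2},\qquad |e^{i\theta}-z_j|^2\ge4t_j\sin^2\frac{\theta-\theta_j}2 . \]
Hence $|(f'/f)'(\theta)|\ll\sum_j\mathrm{dist}(\theta,\theta_j)^{-2}$. The arcs of radius $\la^{-1/2}$ about the $\theta_j$ have total measure $\ll d\la^{-1/2}$. The integral of the last sum over their complement is $\ll d\la^{1/2}$, and we conclude by Markov's inequality.
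\end{proof}

\begin{lemma} \label{hessian}
Let $P\ne0$ be a complex polynomial of degree at most $d$ on $\R^g$, and let $\mathsf H=\big(\partial_v(\partial_wP/P)\big)_{v,w}$ be the Hessian of $\log P$. If $X$ is a standard Gaussian vector in $\R^g$, then
\[ \Pr\big(\|\mathsf H(X)\|>\la\big)\ll d\la^{-1/2}. \]
\end{lemma}

\begin{proof}
Let $X,Y,Y'$ be independent standard Gaussian vectors, and put
\[ q(X,Y)=Y^t\mathsf H(X)Y-X\cdot\nabla P(X)/P(X). \]
Set $X_\theta=X\cos\theta+Y\sin\theta$ and $Y_\theta=-X\sin\theta+Y\cos\theta$. Almost surely $f(\theta)=P(X_\theta)$ is a nonzero trigonometric polynomial of degree at most $d$, and $(f'/f)'(\theta)=q(X_\theta,Y_\theta)$. The pair $(X_\theta,Y_\theta)$ has the same law as $(X,Y)$. Averaging over $\theta$ and using Lemma \ref{trig}, we get
\begin{equation} \label{qbound}
\Pr\big(|q(X,Y)|>\la\big)\ll d\la^{-1/2}.
\end{equation}

The vectors $Y_\pm=(Y\pm Y')/\sqrt2$ are again independent and standard, and
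\[ q(X,Y)-q(X,Y')=2\zeta,\qquad\text{where }\zeta=Y_+^t\mathsf H(X)Y_-. \]
Conditionally on $X$, we have $\Ex|\zeta|^2=\|\mathsf H\|^2$ and $\Ex|\zeta|^4\le3\,\Ex|\mathsf HY_-|^4\le9\|\mathsf H\|^4$. By the Paley--Zygmund inequality, $2|\zeta|\ge\|\mathsf H\|$ with conditional probability at least $1/16$. If this happens and $\|\mathsf H\|>2\la$, then $|q(X,Y)|$ or $|q(X,Y')|$ exceeds $\la$. Therefore $\Pr(\|\mathsf H\|>2\la)\le32\Pr(|q(X,Y)|>\la)$, and (\ref{qbound}) gives the lemma.
\end{proof}

We pass to random signs by Lindeberg's replacement method, applied to a resolvent as in \cite{Ch}.

\begin{lemma} \label{singular}
Let $V$ be a complex $d\times g$ matrix with orthonormal rows, whose columns $a_w$ satisfy $|a_w|^2\le\delta$. Let $M_0$ be a complex symmetric $d\times d$ matrix, and put $M(\xi)=M_0+\sum_w\xi_wa_wa_w^t$. If $\xi$ is uniform in $\{\pm1\}^g$, then
\[ \Pr\big(\det M(\xi)=0\big)\ll(d^7g^2\delta^3)^{1/5}. \]
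\end{lemma}

\begin{proof}
As in Lemma \ref{count}, $P=\det M$ is a nonzero polynomial of degree $d$. Where $P\ne0$, put $\mathsf G=V^tM^{-1}V$, so that $\|\mathsf G\|=\|M^{-1}\|$. Since $M$ is symmetric, the Hessian of $\log P$ has entries
\[ \mathsf H_{vw}=-\mathsf G_{vw}\mathsf G_{wv}=-\mathsf G_{vw}^2. \]
By the Cauchy--Schwarz inequality, $\|M^{-1}\|^2=\sum_{v,w}|\mathsf G_{vw}|^2\le g\|\mathsf H\|$. For a standard Gaussian vector $X$, Lemma \ref{hessian} now gives
\begin{equation} \label{wegner}
\Pr\big(\|M(X)^{-1}\|^2>t\big)\ll d\sqrt{g/t}.
\end{equation}

Let $\eta>0$, let $\sigma_1,\dots,\sigma_d$ be the singular values of $M(y)$ for $y\in\R^g$, and put
\[ \Psi(y)=\sum_{j}\frac{\eta^2}{\sigma_j^2+\eta^2}. \]
Then $\Psi\ge1$ where $M$ is singular, and $0\le\Psi\le\min(d,\eta^2\|M^{-1}\|^2)$ elsewhere. By (\ref{wegner}),
\[ \Ex\Psi(X)\le\int_0^d\Pr\big(\eta^2\|M(X)^{-1}\|^2>t\big)\,dt\ll d^{3/2}g^{1/2}\eta. \]

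For a square matrix $A$, write $\widetilde A=\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$. The eigenvalues of $\widetilde M$ are the $\pm\sigma_j$, so that $\Psi=\frac\eta2\,\mathrm{Im}\tr\mathsf R$ with $\mathsf R=(\widetilde M-i\eta)^{-1}$. Put $A_w=a_wa_w^t$. Then $\partial_w^4\mathsf R=24(\mathsf R\widetilde A_w)^4\mathsf R$. The matrix $\widetilde A_w$ has rank at most two and operator norm $|a_w|^2$, while $\mathsf R$ has operator norm at most $\eta^{-1}$. Hence
\[ |\partial_w^4\Psi|\le24|a_w|^8\eta^{-4}\quad\text{on }\R^g. \]
Replace the coordinates of $X$ by those of $\xi$, one at a time. Their first three moments agree, and their fourth moments are $3$ and $1$. Since $\sum_w|a_w|^2=d$, Taylor's theorem gives
\[ |\Ex\Psi(\xi)-\Ex\Psi(X)|\le4\eta^{-4}\sum_w|a_w|^8\le4d\delta^3\eta^{-4}. \]
The probability in the lemma is therefore $\ll d^{3/2}g^{1/2}\eta+d\delta^3\eta^{-4}$. Choose $\eta$ to make the two terms equal.
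\end{proof}

\begin{proof}[Proof of Proposition \ref{LO}]
Fix a field embedding $\Qp\hookrightarrow\C$, and choose square roots $b_w$ of $\beta_w/2$ which are constant on orbits. The subspace $U'=\{(b_wu_w)_w: u\in U\ot\C\}$ of $\C^g$ is $G$-stable. Let the rows of $V$ be an orthonormal basis of $U'$, and let $a_w$ be the columns. The numbers $|a_w|^2$ are the diagonal entries of the orthogonal projection onto $U'$. They are thus constant on orbits and have sum $d$, so that $|a_w|^2\le d/n$. If $x_w=(1+\xi_w)/2$, the matrix of $B_x$ in the corresponding basis of $U\ot\C$ is $M_0+\sum_w\xi_wa_wa_w^t$, where $M_0$ is symmetric and independent of $\xi$. Apply Lemma \ref{singular} with $\delta=d/n$.
\end{proof}

\section{Plus/minus norm groups near the trivial character} \label{local}

In this section, $E$ is an elliptic curve over $k=\Qp$ with good reduction and $a_p=0$, and $\wE$ is its formal group. Let $k_m$ be the layer of degree $p^m$ in the cyclotomic $\Zp$-extension $k_\infty$. Fix a topological generator $\gamma=1+T$ of $\Ga$, and let $\iota$ be the involution of $\La$ which inverts $\gamma$. Put $\omega_m=\gamma^{p^m}-1$ and $\Phi_m=\omega_m/\omega_{m-1}$. The localization
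\[ R=\La_{(T)} \]
is a discrete valuation ring with residue field $\Qp$, in which $T^\iota\equiv-T \pmod{T^2}$.

\subsection{The norm groups}

The group $\wE^+(k_m)$ (resp., $\wE^-(k_m)$) consists of the points of $\wE(k_m)$ whose trace to $k_{j+1}$ lies in $\wE(k_j)$ for all even (resp., odd) $j$ with $0\le j<m$. Put $\mE^\pm=\wE^\pm(k_\infty)\ot\Qp/\Zp$. We use the following known facts.
\begin{itemize}
\item[(L1)] The group $E(k_\infty)$ has no $p$-torsion \cite[Proposition 8.7]{Kob}.
\item[(L2)] The Kummer map embeds $\mE^\pm$ in $H^1(k_\infty,\Ep)$, and the Pontryagin dual of $\mE^\pm$ is free of rank one over $\La$ (\cite[Theorem 6.2 and Lemma 8.17]{Kob}; see also \cite{KO}).
\item[(L3)] There is an exact sequence
\[ 0\lra\wE(k)\ot\Qp/\Zp\lra\mE^+\oplus\mE^-\lra H^1(k_\infty,\Ep)\lra0. \]
\end{itemize}
For (L3), tensor the sequence $0\to\wE(k)\to\wE^+(k_\infty)\oplus\wE^-(k_\infty)\to\wE(k_\infty)\to0$ of \cite[Proposition 8.12]{Kob} with $\Qp/\Zp$, as in \cite[Subsection 3.2]{Lim}. Then use the theorem of Coates and Greenberg \cite{CG} that $\wE(k_\infty)\ot\Qp/\Zp=H^1(k_\infty,\Ep)$.

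For $m\ge1$, let $\epsilon(m)$ be the sign of $(-1)^m$. The points of $\wE(k_m)$ with trace zero to $k_{m-1}$ form the group $\wE(k_m)[\Phi_m]$, and by definition they lie in $\wE^{\epsilon(m)}(k_m)$. We deduce that
\begin{equation} \label{layers}
\mE^\pm[T]=\wE(k)\ot\Qp/\Zp,\qquad \mE^{\epsilon(m)}[\Phi_m]=\wE(k_m)[\Phi_m]\ot\Qp/\Zp.
\end{equation}
Indeed, each left side is divisible by (L2), contains the right side, and has the same corank.

\subsection{The dual lattices}

By local Tate duality, the Pontryagin dual of $H^1(k_\infty,\Ep)$ is $\bH=\varprojlim_mH^1(k_m,T_pE)$. By (L1), $\bH/\omega_m\bH=H^1(k_m,T_pE)$. The Tate pairing $(\,,)_m$ on $H^1(k_m,V_pE)$ is symmetric and nondegenerate, and $\wE(k_m)\ot\Qp$ is its own annihilator. These pairings combine to give
\[ \langle x,y\rangle=\Big(\sum_{\sigma\in\Gal(k_m/k)}(x_m,\sigma y_m)_m\,\sigma\Big)_m\in\La\qquad(x,y\in\bH), \]
which is $\La$-linear in $x$ and satisfies $\langle y,x\rangle=\langle x,y\rangle^\iota$. Let $\bC^\pm\subset\bH$ be the annihilator of $\mE^\pm$. We write $H=\bH\ot_\La R$ and $C^\pm=\bC^\pm\ot_\La R$.

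\begin{proposition} \label{local basis}
The submodules $C^+$ and $C^-$ are isotropic. The $R$-module $H$ has a basis $e,e'$ such that
\[ C^+=Re,\qquad C^-=R(e+Te'),\qquad\langle e',e\rangle\in R^\times. \]
The image of $e$ in $H/TH=H^1(k,V_pE)$ spans $\wE(k)\ot\Qp$.
\end{proposition}

\begin{proof}
The isotropy is due to Kim \cite{Kim07}, and we recall the reason. Let $x,y\in\bC^{\epsilon(m)}$. The $\Phi_m$-components of $x_m$ and $y_m$ in $H^1(k_m,V_pE)$ annihilate $\wE(k_m)[\Phi_m]$, and hence all of $\wE(k_m)$. They therefore lie in the isotropic space $\wE(k_m)\ot\Qp$, so that $\Phi_m$ divides $\langle x,y\rangle$. This holds for infinitely many $m$, and so $\langle x,y\rangle=0$.

The dual of (L3) is an exact sequence $0\to\bH\to\bH/\bC^+\oplus\bH/\bC^-\to\La/T\to0$, in which $\bH/\bC^\pm\cong\La$. Thus $H$ is free of rank two, the $C^\pm$ are direct summands of rank one, and $H/(C^++C^-)\cong R/T$. Take a basis $e,e'$ with $C^+=Re$, and write $C^-=R(\alpha e+\alpha'e')$. Then $\alpha'R=TR$, and $\alpha$ is a unit because $C^-$ is a summand. Rescaling $e'$, we get $C^-=R(e+Te')$. The pairing is nondegenerate modulo $T$ and $\langle e,e\rangle=0$, so $\langle e',e\rangle$ is a unit. Finally, the image of $e$ is nonzero and annihilates $\wE(k)$.
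\end{proof}

\section{Signed Selmer groups and symmetric forms} \label{Selmer}

We return to a pair $(E,K)$ satisfying (S1)--(S3). Let $K_m$ be the layer of degree $p^m$ in $K_\infty/K$, and put $\Ga_m=\Gal(K_\infty/K_m)$. Each $w\in S$ is totally ramified in $K_\infty$, and Section \ref{local} applies to $E/K_w$. We mark the resulting objects with a subscript $w$.

Let $\Si$ be a finite set of primes of $K$ containing the archimedean primes, the bad primes of $E$ and the primes above $p$. Let $G_\Si(K_m)$ be the Galois group over $K_m$ of the maximal extension unramified outside $\Si$. For $m\le\infty$, put
\[ \Sel^{\rel}(E/K_m)=\ker\Bigg(H^1(G_\Si(K_m),\Ep)\lra\bigoplus_{u}\frac{H^1(K_{m,u},\Ep)}{E(K_{m,u})\ot\Qp/\Zp}\Bigg), \]
where $u$ runs over the primes of $K_m$ above $\Si\setminus S$. Let $\Sel^{\str}(E/K_m)$ be the subgroup of classes which vanish at every $w\in S$. The signed Selmer group $\Sel^{\s}(E/K_\infty)$ consists of the classes in $\Sel^{\rel}(E/K_\infty)$ whose localization at each $w\in S$ lies in $\mE_w^{s_w}$. Let $X^{\rel}$, $X^{\str}$ and $X^{\s}$ be the Pontryagin duals of these groups over $K_\infty$. We write $X^\pm$ when $\s$ is constant, and a subscript $R$ for $-\ot_\La R$.

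From now on $\bH$, $H$ and $C^\pm$ denote direct sums over $w\in S$, and $\langle\,,\rangle$ is the sum of the local pairings. Put $C^{\s}=\bigoplus_wC_w^{s_w}$. Localization at $S$ is dual to a map $\phi:\bH\to X^{\rel}$ with cokernel $X^{\str}$. With $N=(\ker\phi)_R$, we have an exact sequence
\begin{equation} \label{basic}
0\lra H/(N+C^{\s})\lra X^{\s}_R\lra X^{\str}_R\lra0.
\end{equation}
Let $L$ be the saturation of $N$ in $H$.

\subsection{Control and duality}

\begin{lemma} \label{control}
(a) For $*\in\{\rel,\str\}$, the group $\Sel^{*}(E/K_m)$ is a subgroup of finite index in $\Sel^{*}(E/K_\infty)^{\Ga_m}$.

(b) For every $\s$, there is a natural isomorphism $X^{\s}_R/TX^{\s}_R\cong\Sel(E/K)^\vee\ot\Qp$.

(c) If $m\geq 1$ and $\Sel(E/K_m)[\Phi_m]$ is finite, then $X^{\epsilon(m)}$ is $\La$-torsion.
\end{lemma}

\begin{proof}
By (L1) and (S2), restriction identifies $H^1(G_\Si(K_m),\Ep)$ with $H^1(G_\Si(K_\infty),\Ep)^{\Ga_m}$, and the same holds locally at each $w\in S$. At the other primes, restriction on the local quotients has finite kernel \cite[Lemmas 3.3 and 3.4]{G99}. This gives (a). By (a) and (\ref{layers}), $\Sel(E/K)$ has finite index in $\Sel^{\s}(E/K_\infty)^\Ga$, which gives (b). In the same way, a subgroup of finite index in $\Sel^{\epsilon(m)}(E/K_\infty)[\Phi_m]$ lies in $\Sel(E/K_m)[\Phi_m]$. Under the hypothesis of (c), the quotient $X^{\epsilon(m)}/\Phi_m$ is therefore finite, and so $X^{\epsilon(m)}$ is torsion.
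\end{proof}

\begin{lemma} \label{isotropic}
The module $L$ is isotropic of rank $g$. For every $\s$,
\[ \rank_\La X^{\s}=\rank_\La X^{\str}+\rank_R(L\cap C^{\s}). \]
\end{lemma}

\begin{proof}
The space $\mathcal V_m=(\bH/\omega_m)\ot\Qp=\bigoplus_{w\in S}H^1(K_{m,w},V_pE)$ has dimension $2gp^m$. Let $\mathcal L_m\subset\mathcal V_m$ be the image of the relaxed Selmer group of $V_pE$ over $K_m$. The local conditions away from $S$ are self-dual. By Poitou--Tate duality \cite[Theorem 2.3.4]{MR04}, $\mathcal L_m$ is therefore its own annihilator. By Lemma \ref{control}(a), the kernel of the map
\[ \phi_m:\mathcal V_m\lra(X^{\rel}/\omega_m)\ot\Qp \]
induced by $\phi$ is the annihilator of $\mathcal L_m$. So $\ker\phi_m=\mathcal L_m$.

It follows that $\ker\phi$ maps into $\mathcal L_m$ for every $m$. Hence $\ker\phi$ is isotropic, and so is $L$. Next, the image of $\phi_m$ has dimension $gp^m$, and its cokernel is $(X^{\str}/\omega_m)\ot\Qp$. For a finitely generated $\La$-module $A$, we have $\dim (A/\omega_m)\ot\Qp=p^m\rank_\La A+O(1)$. Thus $\rank_\La X^{\rel}-\rank_\La X^{\str}=g$, and so $L$ has rank $2g-g=g$. Since $C^{\s}$ also has rank $g$, the formula follows from (\ref{basic}).
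\end{proof}

\subsection{A family of symmetric forms} \label{forms}

Choose bases $e_w,e'_w$ as in Proposition \ref{local basis}, and let $\beta_w\in\Qp^\times$ be the residue of $\langle e'_w,e_w\rangle$. Every $C^{\s}$ is a direct summand of the lattice
\[ D=C^++C^-=C^++TH=\bigoplus_{w\in S}\big(Re_w\oplus RTe'_w\big). \]
For $u,y\in\Qp^S$, write $(u,y)$ for the element $\sum_w(u_we_w+y_wTe'_w)$ of $\overline D=D/TD$. Modulo $T^2$, we have
\[ \langle e_w,e_w\rangle\equiv\langle Te'_w,Te'_w\rangle\equiv0,\qquad\langle Te'_w,e_w\rangle\equiv\beta_wT\equiv-\langle e_w,Te'_w\rangle. \]
So $T^{-1}\langle\,,\rangle$ takes values in $R$ on $D$, and it induces on $\overline D$ the symplectic form
\[ \big[(u,y),(u',y')\big]=\sum_w\beta_w(y_wu'_w-u_wy'_w). \]
The module $L\cap D$ is an isotropic direct summand of $D$ of rank $g$. Its image $\overline M$ in $\overline D$ is thus an isotropic subspace of dimension $g$. We define
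\[ U=\{u: (u,y)\in\overline M\text{ for some }y\},\qquad d(E/K)=\dim U, \]
and
\[ B(u,u')=\sum_w\beta_wy_wu'_w\qquad\text{for }(u,y)\in\overline M,\ u'\in U. \]
Because $\overline M$ is isotropic, this sum equals $\sum_w\beta_wu_wy'_w$ whenever $(u',y')\in\overline M$. Hence $B$ does not depend on the choice of $y$, and it is symmetric. We now have the data of Section \ref{determinants}, and we let $B_x$ be the form (\ref{pencil}). For a sign vector $\s$, define $x(\s)\in\{0,1\}^S$ by $x(\s)_w=0$ if $s_w=+$, and $x(\s)_w=1$ if $s_w=-$.

\begin{proposition} \label{criterion}
(a) If $B_{x(\s)}$ is nondegenerate, then $D=(L\cap D)\oplus C^{\s}$, and $\s$ is not exceptional.

(b) We have $d(E/K)=\dim_{\Qp}H/(L+D)\le r(E/K)$.
\end{proposition}

\begin{proof}
(a) Put $x=x(\s)$. The image of $C^{\s}$ in $\overline D$ consists of the $(u,y)$ with $y_w=x_wu_w$ for all $w$. If such an element lies in $\overline M$, then $u\in U$ and $B_x(u,u')=0$ for all $u'\in U$. So $u=0$, and then $y=0$. The images of $L\cap D$ and $C^{\s}$ are therefore complementary in $\overline D$, and Nakayama's lemma gives the decomposition. In particular $L\cap C^{\s}=0$, and Lemma \ref{isotropic} applies.

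(b) Let $\overline L$ and $W$ be the images of $L$ and $C^+$ in $H/TH$. Both have dimension $g$, and $D$ is the preimage of $W$. The basis $(e_w)$ identifies $W$ with $\Qp^S$, and the natural map $\overline D\to W$ sends $(u,y)$ to $u$. Hence
\begin{equation} \label{U}
U=\overline L\cap W.
\end{equation}
The dimension of this space equals the codimension of $\overline L+W$, which is $\dim H/(L+D)$. This is the minimal number of generators of $H/(L+C^+)$, a subquotient of $X_R^+$ by (\ref{basic}). By Lemma \ref{control}(b), $X^+_R$ is generated by $r(E/K)$ elements. As $R$ is a discrete valuation ring, so is each of its subquotients.
\end{proof}

\subsection{Torsion results}

\begin{theorem} \label{main}
Put $d=d(E/K)$, so that $d\le r(E/K)$.
\begin{itemize}
\item[(a)] At least $2^{g-d}$ sign vectors are not exceptional.
\item[(b)] Suppose that $K/F$ is Galois, that $E$ is defined over $F$, and that $(E,F)$ satisfies (S1)--(S3). Then the proportion of exceptional vectors is at most $c\,|F:\Q|^{2/5}d^2|K:F|^{-1/5}$.
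\end{itemize}
If $X^{\str}$ is $\La$-torsion, and in particular if $X^{\s}$ is torsion for one $\s$, then $X^{\s}$ is torsion for every $\s$ which is not exceptional.
\end{theorem}

\begin{proof}
By Proposition \ref{criterion}(a), every exceptional $\s$ has $x(\s)\in Z$. So (a) follows from Lemma \ref{count}(a).

For (b), put $G=\Gal(K/F)$. The supersingular primes of $F$ split completely in $K$ and are totally ramified in $F_\infty$. Hence $G$ acts freely on $S$, with at most $|F:\Q|$ orbits, and $\Gal(K_\infty/F)=G\times\Ga$. The group $G$ acts $R$-linearly on $H$, preserving $C^\pm$, $L$ and the pairing. Choose $e_w,e'_w$ at one prime in each orbit, and transport them by $G$. Then $\beta_w$ is constant on orbits, and $U$ is stable under the permutation action of $G$. Proposition \ref{LO} gives (b). The last assertion follows from the definition of an exceptional vector.
\end{proof}

When $\Sel^{\str}(E/K)$ is finite, no hypothesis over $K_\infty$ is needed. We then also obtain the order of vanishing predicted by the $p$-adic Birch and Swinnerton-Dyer conjecture.

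\begin{theorem} \label{strict finite}
Suppose that $\Sel^{\str}(E/K)$ is finite. If $B_{x(\s)}$ is nondegenerate, then $X^{\s}$ is torsion, and its characteristic power series vanishes to order exactly $r(E/K)$ at $T=0$.

In particular, suppose that $E(K)$ has rank one and that the $p$-primary Tate--Shafarevich group of $E/K$ is finite. Then, for all but a proportion at most $g^{-1/2}$ of the sign vectors, $X^{\s}$ is torsion and its characteristic power series has a simple zero at $T=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{control}(a) and Nakayama's lemma, $X_R^{\str}=0$. So $X_R^{\rel}=H/N$, which has rank $g$. In the notation of the proof of Lemma \ref{isotropic}, its reduction modulo $T$ is $\mathcal V_0/\mathcal L_0$, which has dimension $g$. Hence $H/N$ is free, $N=L$ and $\overline L=\mathcal L_0$. If $B_{x(\s)}$ is nondegenerate, then (\ref{basic}) and Proposition \ref{criterion}(a) give
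\[ X_R^{\s}=H/(L+C^{\s})=H/(L+D). \]
This module is killed by $T$, and it has dimension $r(E/K)$ by Lemma \ref{control}(b). The first assertion follows.

In the rank one case, a point of infinite order has nonzero image in $\wE(K_w)\ot\Qp$ for every $w\in S$. Thus $\Sel^{\str}(E/K)$ is finite. By (\ref{U}), $U=\mathcal L_0\cap W$ is spanned by the localization of this point, which has no zero coordinate. Apply Lemma \ref{count}(b).
\end{proof}

The last result of this section shows that, when the Selmer corank does not grow, the forms depend only on the densities of the signs.

\begin{theorem} \label{base change}
Let $K/F$ be a finite extension such that $E$ is defined over $F$ and $(E,F)$ satisfies (S1)--(S3). Suppose that $r(E/K)=r(E/F)$. Then
\[ X^*(E/K_\infty)_R\cong X^*(E/F_\infty)_R\qquad\text{for }*\in\{+,-,\str\}. \]
For a sign vector $\s$ over $K$ and a supersingular prime $v\mid p$ of $F$, let $\rho_v$ be the proportion of minus signs above $v$. If the form $B^F_\rho$ attached to $(E,F)$ is nondegenerate at $\rho=(\rho_v)_v$, then $\s$ is not exceptional.
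\end{theorem}

\begin{proof}
Put $n=|K:F|$, and mark the objects attached to the two fields by $K$ and $F$. By (S3), each supersingular $v$ has $n$ primes $w$ above it, all with $K_w=F_v$. We take $e_w=e_v$ and $e'_w=e'_v$, so that $\beta_w=\beta_v$.

Corestriction and restriction are dual to the diagonal map $i:H_F\to H_K$ and the sum map $t:H_K\to H_F$. They also induce maps $i$ and $t$ between the modules $X^{\rel}$, compatibly with $\phi$, and $t\circ i=n$ is a unit of $R$. The idempotent $\varepsilon=1-n^{-1}i\circ t$ preserves $L_K$ and $C_K^\pm$, and it acts on $X^*(E/K_\infty)_R$ for $*\in\{+,-,\str\}$. On each of these modules, $i$ identifies the kernel of $\varepsilon$ with the corresponding module for $F$. By Lemma \ref{control}(b) and the hypothesis, $\varepsilon X^\pm(E/K_\infty)_R$ vanishes modulo $T$, and so it vanishes. Its quotient $\varepsilon X^{\str}(E/K_\infty)_R$ vanishes as well. This proves the first assertion.

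The idempotent $\varepsilon$ also kills the subquotient $H_K/(L_K+D_K)$ of $X^+(E/K_\infty)_R$. So $d(E/K)=d(E/F)$ by Proposition \ref{criterion}(b). Since $i(\overline M_F)\subseteq\overline M_K$, we get $U_K=i(U_F)$ and $B^K(iu,iu')=nB^F(u,u')$. For $x=x(\s)$, it follows that
\[ B^K_x(iu,iu')=\sum_v\Big(\sum_{w\mid v}x_w\Big)\beta_vu_vu'_v-nB^F(u,u')=nB^F_\rho(u,u'). \]
Proposition \ref{criterion}(a) completes the proof.
\end{proof}

\section{Applications of Theorems \ref{main} and \ref{base change}} \label{applications}

In this section, $E$ is an elliptic curve over $\Q$ with good reduction at $p$ and $a_p=0$.

\subsection{Abelian fields}

We need two results on $L$-values. By Kato \cite[Corollary 14.3]{K}, if $\chi$ is a character of an abelian extension $M/\Q$ and $L(E,\chi,1)\ne0$, then the $\chi$-part of $\Sel(E/M)$ is finite. By Rohrlich (\cite{Ro}; see \cite[Theorem 13.5]{K}), $L(E,\chi,1)\ne0$ for all but finitely many $\chi$ unramified outside a given finite set of primes.

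\begin{theorem} \label{abelian}
Let $K$ be an abelian field of degree $g$ in which $p$ splits completely, and let $z$ be the number of characters $\chi$ of $\Gal(K/\Q)$ with $L(E,\chi,1)=0$. Then $X^{\s}(E/K_\infty)$ is torsion for all but a proportion at most $cz^2g^{-1/5}$ of the sign vectors. It is torsion for at least $\max(2^{g-z},2^{g/2})$ of them.
\end{theorem}

\begin{proof}
By the results just recalled, $\Sel(E/K_m)[\Phi_m]$ is finite for all large $m$. Lemma \ref{control}(c) then gives the known fact that $X^+$ and $X^-$ are torsion. Hence $X^{\str}$ is torsion.

We claim that $d(E/K)\le z$. Put $G=\Gal(K/\Q)$, and extend scalars so as to contain the values of its characters. The space $H/(L+D)$ is a quotient of $H/D$, which is the regular representation of $G$. So each character occurs in it at most once. If $\chi$ occurs, then the $\chi$-part of $X^+_R$ is nonzero by (\ref{basic}), and it stays nonzero modulo $T$ by Nakayama's lemma. By Lemma \ref{control}(b) and Kato's theorem, $L(E,\chi,1)$ and its conjugate $L(E,\chi^{-1},1)$ vanish. This proves the claim. Theorem \ref{main} now gives every assertion except the bound $2^{g/2}$.

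For this bound, we tensor with the fraction field of $\La$. Choose a generator $f_w$ of $C_w^-$ with $\langle e_w,f_w\rangle=1$. By Lemma \ref{isotropic}, $L\cap C^+=L\cap C^-=0$. So $L$ has a basis
\[ l_v=e_v+\sum_wA_{wv}f_w\qquad(v\in S), \]
where the matrix $A$ is invertible. Since $L$, $C^+$ and $C^-$ are isotropic, we have $0=\langle l_v,l_w\rangle=A_{vw}^\iota+A_{wv}$. Thus $A$ is skew-Hermitian. Now $L\cap C^{\s}=0$ if and only if the principal minor of $A$ indexed by $\{w:s_w=+\}$ is nonzero. We conclude by Lemmas \ref{minors} and \ref{isotropic}.
\end{proof}

\subsection{Fields in which the Selmer corank does not grow}

\begin{theorem} \label{stable Q}
There is a set $\mathcal R\subset\Q\cap(0,1)$ with at most one element, depending only on $E$ and $p$, with the following property. Let $K$ be a number field in which $p$ splits completely and for which $r(E/K)=r(E/\Q)$. Then $X^{\s}(E/K_\infty)$ is torsion whenever the proportion $\rho$ of minus signs in $\s$ does not lie in $\mathcal R$.

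In particular, there is an integer $b\ge2$, depending only on $E$ and $p$, such that the conjecture holds for all $\s$ over every such $K$ with $b\nmid|K:\Q|$.
\end{theorem}

\begin{proof}
The modules $X^\pm(E/\Q_\infty)$ and $X^{\str}(E/\Q_\infty)$ are torsion, as in the last proof. By Theorem \ref{base change}, the same is true over $K$. This settles the cases $\rho=0$ and $\rho=1$. By Lemma \ref{count}(a), $\det B^\Q_x$ is a nonzero polynomial in one variable of degree at most one. Let $\mathcal R$ be its set of roots in $\Q\cap(0,1)$. If $0<\rho<1$ and $\rho\notin\mathcal R$, then $\s$ is not exceptional by Theorem \ref{base change}, and so $X^{\s}(E/K_\infty)$ is torsion. For the last assertion, take $b$ to be the denominator of the element of $\mathcal R$, or $b=2$ if $\mathcal R$ is empty.
\end{proof}

\begin{remark}
Suppose that $K$ is as in Theorem \ref{stable Q} and is Galois over a subfield $F$. Pulling back a sign vector from $F$ to $K$ preserves the proportion of minus signs. If this proportion is not in $\mathcal R$, then the torsion hypothesis in the projectivity and integrality results of \cite[Subsections 4.3 and 5.2]{Lim} holds for $K/F$.
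\end{remark}

Finally, standard nonvanishing results supply such fields of arbitrarily large degree, whatever the rank of $E$.

\begin{proposition}
Suppose that $E$ has a prime $\ell$ of multiplicative reduction. There are totally real fields $\Q=F_0\subset F_1\subset\cdots$ with $|F_j:\Q|=2^j$, in which $p$ splits completely, and for which $r(E/F_j)=r(E/\Q)$.
\end{proposition}

\begin{proof}
Suppose that $F_j$ has been constructed. By modularity and repeated quadratic base change, $E/F_j$ corresponds to a Hilbert newform. Fix a prime $v_0\mid\ell$ of $F_j$. Consider quadratic characters $\chi$ of $F_j$ which are unramified at $v_0$, and locally trivial at the archimedean primes, at the primes above $p$ and at the other bad primes. Twisting by such a $\chi$ multiplies the root number by $\chi(v_0)$, and we prescribe $\chi(v_0)$ so that the twisted root number is $+1$. By Friedberg and Hoffstein \cite[Theorem B]{FH}, infinitely many $\chi$ with these local components satisfy $L(E^\chi/F_j,1)\ne0$. Fix a nontrivial one. The prime $v_0$ exactly divides the conductor of $E^\chi$, so its Mordell--Weil and Tate--Shafarevich groups over $F_j$ are finite by Zhang \cite[Theorem A]{Zh}. Let $F_{j+1}$ be the quadratic extension cut out by $\chi$.
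\end{proof}

\end{document}
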